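\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\Fa}{\mathrm{Fa}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\sm}{\setminus}
\newcommand{\ins}{\subseteq}
\newcommand{\Indep}{\perp\!\!\!\perp}

\title{\bf Sharp Markov Properties for Structural Equations with Cycles and Latent Variables}
\author{Claude}
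\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate what structural equations with cycles imply about the distribution of their solution. Forr\'e and Mooij showed that, under a solvability assumption, $\sigma$-separation implies conditional independence. We prove the converse: on a directed graph, every Lebesgue density that obeys $\sigma$-separation is generated by equations with independent errors, all of whose subsystems are uniquely solvable. In particular, every density on $\R^n$ arises on the directed $n$-cycle. With latent confounders the corresponding converse holds up to an arbitrarily small error in total variation, and in general not exactly. If some variables are discrete, more independences hold. For every prescribed set of discrete nodes we give a sound and complete criterion, which has $\sigma$-separation and d-separation as its extreme cases. Finally, we prove the completeness conjecture of Spirtes (1995), using real-analytic equations.
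\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and related work}

For a \emph{directed acyclic graph (DAG)}, the distributions generated by structural equations with independent errors are exactly those that obey d-separation (see \cite{LDLL90}, \cite[Thm.~3.2.1]{FM17}). In the presence of cycles only one half of such an equivalence has been available. Forr\'e and Mooij \cite{FM17} work with \emph{directed graphs with hyperedges (HEDGes)}, which allow for cycles and latent confounders, and prove:
\begin{enumerate}
\item[I)] If the equations are solvable on each strongly connected component (csSEP), then \emph{$\sigma$-separation} implies conditional independence (gdGMP). This holds even in a strong marginal form (smgdGMP) that includes the latent variables \cite[Thm.~3.8.11]{FM17}.
\item[II)] If \emph{all} variables are discrete and the equations are uniquely solvable on ancestral sets (ausSEP), then d-separation already implies conditional independence \cite[Thm.~3.8.12]{FM17}.
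\end{enumerate}
Result (I) extends a theorem of Spirtes \cite{Spi95}. Result (II) repairs a claim of \cite{PD96} that was refuted in \cite{Nea00}. Three questions remain:
\begin{enumerate}
\item[a)] Does (I) have a converse, or do sparse feedback loops impose further constraints, for example inequalities?
\item[b)] Which independences hold if only \emph{some} variables are discrete?
\item[c)] Is $\sigma$-separation complete for real-valued variables with densities and reconstructible errors? This was conjectured in \cite[\S4]{Spi95}, in the language of collapsed graphs.
\end{enumerate}

Later work has mainly widened the scope of (I). Bongers et al.\ \cite{BFPM21} develop the theory of \emph{simple} structural causal models, in which every subsystem is uniquely solvable, and list the acyclic, the fully discrete and the linear case as those in which d-separation is valid. Causal discovery under the assumption of $\sigma$-faithfulness is studied in \cite{FM18}, \cite{MC20}. Boeken and Mooij \cite{BM26} carry (I) over to stochastic differential equations and obtain d-separation for a class with additive noise. Mooij \cite{Moo26} proves a Markov property for bipartite causal models that accounts for determinism. Ferradini, Gitton and Vilasini \cite{FGV25} give a sound and complete criterion, p-separation, for finite variables without unique solvability. They also describe $\sigma$-separation as complete, with reference to \cite{FM17}, but completeness is listed there as future work. We know of no earlier answer to (a), (b) or (c).

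\subsection{Contributions of this paper}

\begin{enumerate}
\item We turn (I) into an \emph{equivalence} for distributions with a density on directed graphs, and more generally whenever no hyperedge connects a nontrivial strongly connected component to its outside (Theorem~\ref{main}, Corollary~\ref{equiv}). The equations we construct are uniquely solvable on every set of nodes, for all inputs.
\item For arbitrary HEDGes we show that the converse of (I) holds up to any prescribed error in total variation (Theorem~\ref{approx}), and that it can fail exactly (Example~\ref{counter}).
\item We strengthen the conditional independence statements of (I) and (II) to a single criterion for any set $D$ of discrete nodes, and prove that it is complete (Theorems~\ref{sound} and~\ref{complete}). For instance, one discrete node on each cycle suffices for d-separation.
\item We prove Spirtes' conjecture in a strong form: almost all members of an explicit real-analytic family are faithful to $\sigma$-separation (Theorem~\ref{analytic}).
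\end{enumerate}

\subsection{Results and description of the sections}

The \emph{Graph Theory} section recalls the separation criteria and introduces the one for discrete nodes.

The \emph{Markov Properties} section contains the main results. The converse rests on the following construction. The nodes of a loop can tell each other all their inputs and errors while their observed values stay independent and uniform (Lemma~\ref{broadcast}). The messages can be read from the infinite tail of these values, so finitely many coordinates may be overwritten without harm. Overwriting finitely many coordinates is enough to produce any density (Lemma~\ref{coupling}).

That the Jacobian of a loop creates dependence was observed in \cite{Spi95}. Lemma~\ref{coupling} is a version with parameters of the coupling theorem of Goldstein \cite{Gol79}. The picture of private messages in a public transcript is borrowed from secret key agreement \cite{Mau93}.

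The \emph{Graphical Models} section restates the results for model classes.

\subsection{Overview over the Markov properties}

The following chain holds for every HEDG. The terms are defined in Section~\ref{notation}.
\[
\text{cFPwd}\;\overset{\ref{main}}{\Longrightarrow}\;\text{simSEP}\Longrightarrow\text{lusSEP}\Longrightarrow\text{csSEP}\Longrightarrow\text{smgdGMP}\Longrightarrow\text{gdGMP}.
\]
For a directed graph and a Lebesgue density, gdGMP implies cFPwd, and the chain closes.

\section{Graph Theory}

\subsection{HEDGes and Separation}

In this subsection we fix notation, following \cite{FM17}.

A \emph{HEDG} $G=(V,E,H)$ consists of a finite directed graph $(V,E)$ and a family $H$ of subsets of $V$, the \emph{hyperedges}, which contains all singletons and is closed under taking subsets. The set of maximal hyperedges is $\tilde H$. We write $v\leftrightarrow w$ if $v\ne w$ and $\{v,w\}\in H$. The connected components for $\leftrightarrow$ are the \emph{districts}. A directed graph is a HEDG whose hyperedges have at most one element.

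We write $\Pa$ and $\Anc$ for parents and ancestors, with $A\ins\Anc(A)$, and put
\[\Fa(v):=\{v\}\cup\Pa(v),\qquad \In(A):=\Pa(A)\sm A.\]
A set $A$ is \emph{ancestral} if $\Anc(A)=A$. A \emph{loop} is a set of nodes that induces a strongly connected subgraph. The maximal loops are the \emph{(strongly connected) components}. We number them in a topological order whenever needed. A component is \emph{nontrivial} if it has at least two nodes.

\begin{Def}[Separation]
Let $X,Y,Z\ins V$.
\begin{enumerate}
\item Paths consist of directed and bidirected edges and may repeat nodes. A path is \emph{$Z$-open} if its colliders lie in $Z$ and all its other positions, including the ends, lie outside $Z$. We write $X\Indep^d_G Y\mid Z$ (\emph{d-separation}) if there is no $Z$-open path from $X$ to $Y$.
\item Let $G^c$ arise from $G$ by adding all subsets of components as hyperedges. We write $X\Indep^\sigma_G Y\mid Z$ (\emph{$\sigma$-separation}) if $X\Indep^d_{G^c}Y\mid Z$.
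\item The \emph{moralization} of $G$ is the undirected graph on $V$ in which two nodes are adjacent if both lie in $\Delta\cup\Pa(\Delta)$ for some district $\Delta$.
\end{enumerate}
\end{Def}

By \cite[Cor.~2.8.4]{FM17}, point 2 agrees with the usual definition of $\sigma$-separation, and for directed graphs with d-separation in Spirtes' collapsed graph.

\begin{Thm}[{\cite[Thm.~2.5.7]{FM17}}]\label{moral}
We have $X\Indep^d_G Y\mid Z$ if and only if $Z$ separates $X$ from $Y$ in the moralization of the sub-HEDG induced on $\Anc(X\cup Y\cup Z)$.
\end{Thm}

\subsection{Separation in the Presence of Discrete Nodes}

In this subsection we introduce the criterion that answers question (b).

\begin{Def}
Let $D\ins V$. The \emph{$D$-blocks} are the strongly connected components of the subgraph induced on $V\sm D$. Let $G_D$ arise from $G$ by adding all subsets of $D$-blocks as hyperedges. Our criterion is d-separation in $G_D$.
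\end{Def}

\begin{Rem}
We have $G_\emptyset=G^c$ and $G_V=G$. So the criterion is $\sigma$-separation for $D=\emptyset$ and d-separation for $D=V$. It is d-separation as soon as $D$ meets every directed cycle through two or more nodes.
\end{Rem}

\subsection{The Structure of a $\sigma$-Connection}

In this subsection we cut a $\sigma$-connection into d-connections that are joined by loops. This is used only in Section~\ref{sec-analytic}.

\begin{Lem}\label{chain}
Let $G$ be a directed graph without self-loops, and let $a,a'\notin Z$ be distinct nodes that are not $\sigma$-separated given $Z$. Assume $V=\Anc(\{a,a'\}\cup Z)$. Call the connected components of the moralization of $G$, after deleting $Z$, \emph{cells}. Then for some $r\ge0$ there are
\begin{itemize}
\item distinct cells $K_0,\dots,K_r$ with nodes $u'_j,u_{j+1}\in K_j$, where $u'_0=a$ and $u_{r+1}=a'$,
\item distinct components $S_1,\dots,S_r$ with edges $w_j\to v_j$ and $w'_j\to v'_j$ inside $S_j$,
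\end{itemize}
such that:
\begin{enumerate}
\item $w_j,w'_j\in Z$, $u_j\in\Fa(v_j)$ and $u'_j\in\Fa(v'_j)$ for $1\le j\le r$;
\item $u'_j$ and $u_{j+1}$ are not d-separated given $Z$, for $0\le j\le r$.
\end{enumerate}
\end{Lem}
\begin{proof}
The districts of $G^c$ are the components. By Theorem~\ref{moral} there are cells $K_0\ni a,\dots,K_r\ni a'$ and components $S_1,\dots,S_r$ such that $S_j\cup\Pa(S_j)$ meets both $K_{j-1}$ and $K_j$. Take $r$ minimal. Then the cells are distinct, and so are the components.

1. Let $S=S_j$ and $K\in\{K_{j-1},K_j\}$. Each set $\Fa(v)\sm Z$ lies in one cell. As $S\cup\Pa(S)$ meets two cells, $S$ is nontrivial and meets $Z$. Choose $v^*\in S$ such that $\Fa(v^*)$ meets $K$. Choose a directed path $w\to v\to\dots\to v^*$ in $S$ with at least one edge, with $w\in Z$ and with no inner node in $Z$. If it has one edge, pick $u\in\Fa(v)\cap K$. Otherwise its last inner node lies in $\Fa(v^*)\sm Z\ins K$, hence $v\in K$, and we pick $u=v$. The two choices of $K$ give $(w_j,v_j,u_j)$ and $(w'_j,v'_j,u'_j)$.

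2. An ancestor of $a$ that is not in $\Anc(Z)$ reaches $a$ without meeting $Z$, so it lies in $K_0$. The same holds for $a'$ and $K_r$. Hence $K_j\ins A_j:=\Anc(\{u'_j,u_{j+1}\}\cup Z)$. A common child of two nodes of $K_j$ lies in $K_j\cup Z\ins A_j$. So $K_j$ is also connected in the moralization of $A_j$, and Theorem~\ref{moral} applies.
\end{proof}

\section{Markov Properties}

\subsection{General Notations and Properties}\label{notation}

In this subsection we define the properties to be compared and collect the known relations between them. All measurable spaces are nonempty and standard Borel. Node $v$ has the state space $\Xcal_v$, and $\Pr_V$ is a distribution on $\Xcal_V=\prod_v\Xcal_v$.

\begin{Def}[Structural equations properties]
A \emph{system} on $G$ consists of independent errors $E_F$, $F\in\tilde H$, and measurable equations
\[x_v=f_v(x_{\Pa(v)},e_v),\qquad v\in V.\]
Here $e_v=(e_F)_{F\ni v}$, and more generally $e_A=(e_F)_{F\cap A\neq\emptyset}$. The pair $(G,\Pr_V)$ has the property SEP if $\Pr_V$ is the law of a random vector $X_V$ that almost surely solves some system on $G$. The following refinements ask for more.
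\begin{enumerate}
\item csSEP (resp.\ lsSEP): for every component (resp.\ loop) $S$, the vector $X_S$ is a.s.\ a measurable function of $(X_{\In(S)},E_S)$.
\item cusSEP (resp.\ lusSEP): in addition, $X_S$ is a.s.\ the only solution of the equations of $S$ at these inputs.
\item ausSEP: for every ancestral $A$, the vector $X_A$ is a.s.\ a measurable function of $E_A$ and the only solution of the equations of $A$.
\item simSEP: the system is \emph{simple}, i.e.\ for every $O\ins V$ and \emph{all} values $x_{V\sm O}$ and $e$, the equations of $O$ have exactly one solution $x_O$.
\end{enumerate}
\end{Def}

Points 1--3 are from \cite[Def.~3.8.1]{FM17}. Point 4 is the notion of \cite{BFPM21} without exceptional null sets. We may always give a node a \emph{private error}: append it to some $E_F$ with $v\in F$, and let the other nodes ignore it. We often use that a Markov kernel can be written as a measurable function of its argument and an independent uniform variable \cite[Lem.~3.2.3]{FM17}.

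\begin{Def}[Markov and factorization properties]
A product $\mu_V=\bigotimes_v\mu_v$ of probability measures is \emph{admissible} if $\mu_v$ is atomless for all $v$ in nontrivial components. We define the following properties of $(G,\Pr_V)$.
\begin{enumerate}
\item dGMP (resp.\ gdGMP): d-separation (resp.\ $\sigma$-separation) implies conditional independence.
\item smgdGMP: $\Pr_V$ is a marginal of a distribution with dGMP for the DAG on $V\sqcup\tilde H$ in which the $F\in\tilde H$ have no parents, and the nodes of a component $S$ have as parents $\In(S)$ and all $F$ that meet $S$.
\item The \emph{component-wise factorization property} (cFP): $\Pr_V$ is a marginal of a distribution
\[\prod_{F\in\tilde H}\nu_F(de_F)\prod_{S\text{ component}}K_S(dx_S\mid x_{\In(S)},e_S)\]
with probability measures $\nu_F$ and Markov kernels $K_S$.
\item cFP \emph{with density} (cFPwd): in addition, for some admissible $\mu_V$ we have $K_S(\cdot\mid x_{\In(S)},e_S)\ll\mu_S$ for all nontrivial $S$ and all arguments.
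\end{enumerate}
\end{Def}

Every Lebesgue density on $\R^V$ is a density for an admissible measure, e.g.\ the standard Gaussian one.

\begin{Thm}[{\cite[3.2.1, 3.7.2, 3.7.7, 3.8.2, 3.8.11]{FM17}}]\label{known}
For DAGs, SEP is equivalent to dGMP. For all HEDGes:
\begin{gather*}
\text{lusSEP}\Rightarrow\text{cusSEP}\Rightarrow\text{ausSEP},\\
\text{lusSEP}\Rightarrow\text{lsSEP}\Rightarrow\text{csSEP}\Rightarrow\text{smgdGMP}\Rightarrow\text{gdGMP}.
\end{gather*}
\end{Thm}

\begin{Lem}\label{basic}
\begin{enumerate}
\item simSEP implies lusSEP.
\item Under ausSEP, for every component $S$ the vector $X_S$ is a.s.\ the only solution of the equations of $S$ at $(X_{\In(S)},E_S)$. Moreover, csSEP holds.
\item smgdGMP is equivalent to cFP. In cFP one may take all kernels to be deterministic.
\end{enumerate}
\end{Lem}
\begin{proof}
1. The solution of a loop $S$ depends only on $(x_{\In(S)},e_S)$. It has a Borel graph, so it is measurable \cite[14.12]{Kec95}.

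2. Let $A=\Anc(S)$. A solution $x_S$, joined with $X_{A\sm S}$, solves the equations of $A$, so $x_S=X_S$. Now let $X'_S$ be a conditionally independent copy of $X_S$ given $(X_{\In(S)},E_S)$. It a.s.\ solves the same equations, so $X'_S=X_S$. Hence the conditional law of $X_S$ is a point mass.

3. The DAG case of Theorem~\ref{known} turns smgdGMP into cFP. Given cFP, write $K_S$ as a function of an additional uniform variable, and append this variable to an $E_F$ with $F\cap S\ne\emptyset$. Then all kernels are deterministic, and the DAG case gives smgdGMP.
\end{proof}

So the only difference between cFPwd and the conclusion of (I) is absolute continuity on the nontrivial components.

\subsection{Hidden Communication in a Loop}

In this subsection we show that a loop can pass messages that leave no trace in the law of its solution. Let $\T=\R/\mathbb Z$, with the arc metric and the uniform distribution.

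\begin{Lem}[One round]\label{round}
Let $L\ge2$, let $a\neq b$ be in $\mathbb Z/L\mathbb Z$, and let $\theta\in\{0,1\}$, $s\in\{\pm1\}$ and $u\in\T^L$. Consider the equations
\[
y_i=\alpha_i(y_{i-1})+u_i,\qquad
\alpha_i(t)=\begin{cases}\theta t,& i=a,\\ s\sin(2\pi t)/(4\pi),& i=b,\\ t,&\text{otherwise.}\end{cases}
\]
\begin{enumerate}
\item Let $J$ be any set of indices, possibly empty, and prescribe $y_J$. Then the equations with $i\notin J$ have exactly one solution.
\item Let $J=\emptyset$, and let $u$ and $s$ be independent and uniform. Then for either value of $\theta$ the solution $y$ is uniform on $\T^L$, and $\E[-4s\cos(2\pi y_{b-1})]=\theta$.
\end{enumerate}
\end{Lem}
\begin{proof}
1. For $J\ne\emptyset$ the remaining equations are recursive. For $J=\emptyset$, the composition of the $L$ maps around the cycle is a $\frac12$-Lipschitz self-map of $\T$, so it has exactly one fixed point.

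2. By point 1, the smooth map $y\mapsto(y_i-\alpha_i(y_{i-1}))_i$ is a bijection of $\T^L$. Its Jacobian determinant is
\[1-\prod_i\alpha_i'(y_{i-1})=1-\tfrac12\theta s\cos(2\pi y_{b-1})>0.\]
This is therefore the density of $y$ given $s$. Its average over $s$ is $1$. The stated expectation equals $2\theta\int_0^1\cos^2(2\pi t)\,dt=\theta$.
\end{proof}

Now let $S$ be a loop with at least two nodes. Fix a closed directed walk $(v_i)_{i\in\mathbb Z/L\mathbb Z}$ in $S$ that visits every node and has $v_{i-1}\neq v_i$ for all $i$. Put
\[I_v:=\{i\mid v_i=v\},\qquad \Ycal_v:=(\T^{I_v})^{\N},\qquad \Ycal_S=\prod_{v\in S}\Ycal_v=(\T^L)^\N,\]
and let $\lambda$ be the uniform distribution on $\Ycal_S$. We call $y_n\in\T^L$ the $n$-th \emph{round} of $y\in\Ycal_S$, and write $y_{n,v}=(y_{n,i})_{i\in I_v}$.

Node $v$ holds an \emph{input} $z_v$ from an arbitrary space $\Zcal_v$ and a \emph{noise}
\[\omega_v=(u_{n,v},s_{n,v})_{n\ge1}\in(\T^{I_v}\times\{\pm1\})^\N.\]
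Put $m_v:=(z_v,\omega_v)$ and $m:=(m_v)_{v\in S}$.

\begin{Lem}[Hidden broadcast]\label{broadcast}
There are measurable maps $\varphi_{n,v}(y_n,m_v)\in\T^{I_v}$, and measurable \emph{decoders} $\delta_v(y,m_v)$ with values in the range of $m$, as follows. They depend on $y$ only through the parents of $v$ in $S\sm\{v\}$, and:
\begin{enumerate}
\item[(B1)] For all $n$, $m$, $O\ins S$ and $y_{n,S\sm O}$, the equations $y_{n,v}=\varphi_{n,v}(y_n,m_v)$, $v\in O$, have exactly one solution. Let $\eta(m)\in\Ycal_S$ collect the solutions for $O=S$.
\item[(B2)] $\delta_v(y,m_v)$ does not change if finitely many rounds of $y$ are changed.
\item[(B3)] For every fixed $z$ and uniform $\omega$, the vector $\eta(m)$ has law $\lambda$, and a.s.\ $\delta_v(\eta(m),m_v)=m$ for all $v$.
\end{enumerate}
\end{Lem}
\begin{proof}
Use Borel injections into $\{0,1\}^\N$ to encode $z_v$ as bits $\beta(v,0,j)$, and $(u_{k,v},s_{k,v})$ as bits $\beta(v,k,j)$, where $k,j\ge1$. A \emph{task} is a tuple $(v,v',k,j)$ with $v\ne v'$ and $k\ge0$. It stands for sending $\beta(v,k,j)$ from $v$ to $v'$. There are countably many tasks. Assign one task to each round so that every task occurs infinitely often, and so that the task of round $n$ has $k<n$.

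Fix $i(v)\in I_v$ for each $v$. If round $n$ has the task $(v,v',k,j)$, its equations are those of Lemma~\ref{round} with
\[a=i(v),\quad b=i(v'),\quad\theta=\beta(v,k,j),\quad s=s_{n,v'},\quad u=(u_{n,w})_{w\in S}.\]
Equation $i$ uses only $m_{v_i}$ and a coordinate of the parent $v_{i-1}$. This defines the maps $\varphi_{n,v}$, and (B1) is Lemma~\ref{round}(1). The map $\eta$ is measurable, as a limit of fixed point iterations.

To decode $\beta(v,k,j)$, node $v'$ forms the running averages of
\[-4s_{n,v'}\cos(2\pi y_{n,i(v')-1})\]
along the rounds with task $(v,v',k,j)$. It returns $1$ if their $\limsup$ exceeds $\frac12$, and $0$ otherwise. From these bits it assembles a value for $m_v$, using a default value where they encode nothing. It knows $m_{v'}$ itself. This defines $\delta_{v'}$, and (B2) is clear.

Fix $z$, and let $\mathcal F_n$ be generated by the noise of the rounds up to $n$. The bit sent in round $n$ is $\mathcal F_{n-1}$-measurable. By Lemma~\ref{round}(2), $\eta_n$ is uniform and independent of $\mathcal F_{n-1}$. As $\eta_n$ is $\mathcal F_n$-measurable, $\eta$ has law $\lambda$. Given $\mathcal F_k$, the terms averaged for the task $(v,v',k,j)$ are bounded and i.i.d.\ with mean $\beta(v,k,j)$. By the strong law of large numbers, all of the countably many bits are a.s.\ decoded correctly.
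\end{proof}

\subsection{From Factorizations to Structural Equations}

In this subsection we prove the converse of (I). We first give the version of Goldstein's coupling \cite{Gol79} that we need, with a proof that shows measurability in the parameter.

\begin{Lem}[Changing finitely many coordinates]\label{coupling}
Let $\lambda=\rho^{\otimes\N}$ be a product of copies of a probability measure $\rho$, and let $K(\cdot\mid z)\ll\lambda$ be a Markov kernel. Then there are measurable maps $\kappa(z,y,r)\in\N_0$ and $\xi(z,y,r)$ such that:
\begin{enumerate}
\item $\xi_n(z,y,r)=y_n$ for all $n>\kappa(z,y,r)$;
\item if $Y\sim\lambda$ and $R$ is independent and uniform on $[0,1]$, then $\xi(z,Y,R)\sim K(\cdot\mid z)$ for every $z$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $p(z,y)$ be a jointly measurable density, obtained as a limit along a generating sequence of finite partitions. We suppress $z$. Let $A_k$ be the operator that integrates out the first $k$ coordinates with respect to $\rho$. Start with $p_0=p$ and $q_0=1$, and put for $k\ge0$
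\begin{gather*}
c_k=\min(A_kp_k,A_kq_k),\qquad a_k=\frac{p_kc_k}{A_kp_k},\qquad b_k=\frac{q_kc_k}{A_kq_k},\\
p_{k+1}=p_k-a_k,\qquad q_{k+1}=q_k-b_k.
\end{gather*}
Here we reset $c_k=0$ on the null set where $A_kp_k=\infty$, and take $a_k=b_k=0$ where $c_k=0$. All these functions are nonnegative and jointly measurable, and $A_ka_k=A_kb_k=c_k$.

Since $A_kA_j=A_k$ for $j\le k$, we have $A_k(p_k-q_k)=A_kp-1$ almost everywhere. Hence
\[\int q_{k+1}\,d\lambda=\int p_{k+1}\,d\lambda=\int(A_kp_k-c_k)\,d\lambda=\int(A_kp-1)^+\,d\lambda.\]
This tends to $0$, because $A_k$ is an $L^1$-contraction and $p$ is an $L^1$-limit of densities that depend on finitely many coordinates. So $\sum_ka_k=p$ and $\sum_kb_k=1$ almost everywhere.

Given $y$, choose $\kappa=k$ with probability $b_k(y)$. Keep $y_{>k}$, and redraw the first $k$ coordinates from the density $a_k(\cdot,y_{>k})/c_k(y_{>k})$. With any remaining probability put $\kappa=0$ and keep $y$. For $Y\sim\lambda$, the tail $Y_{>k}$ has the subprobability density $A_kb_k=c_k$ on $\{\kappa=k\}$. So the output has density $a_k$ on this event, and density $\sum_ka_k=p$ in total.

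This procedure is a Markov kernel in $(z,y)$, so it can be driven by $R$. Setting $\xi_n:=y_n$ for $n>\kappa$ makes point 1 hold everywhere.
\end{proof}

\begin{Lem}[A loop realizes every density]\label{loop}
Let $S$ be a loop with at least two nodes, and let $\mu_v$, $v\in S$, be atomless probability measures on $\Xcal_v$. Let $K(\cdot\mid z)\ll\mu_S$ be a Markov kernel from $\prod_{v\in S}\Zcal_v$ to $\Xcal_S$. Then there are independent private errors $U_v$ and measurable equations
\[x_v=f_v(x_{(\Pa(v)\cap S)\sm\{v\}},z_v,U_v),\qquad v\in S,\]
such that:
\begin{enumerate}
\item for all $O\ins S$ and all values of $x_{S\sm O}$, $z$ and the errors, the equations of $O$ have exactly one solution;
\item for $O=S$ and every $z$, the solution has law $K(\cdot\mid z)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Any two atomless standard Borel probability spaces are Borel isomorphic by a measure preserving map \cite[17.41]{Kec95}. So we may assume $\Xcal_v=\Ycal_v$ and $\mu_S=\lambda$. Take $\kappa$ and $\xi$ from Lemma~\ref{coupling}, with rounds as coordinates.

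Node $v$ gets the private error $\omega_v$. One node also gets a private uniform error $R$, which we count as part of its input in Lemma~\ref{broadcast}. Thus $m$ consists of $z$, $\omega$ and the value $r$ of $R$. Put
\[\Phi(m):=(\kappa,\xi)(z,\eta(m),r).\]
Node $v$ computes $(\kappa^v,\xi^v):=\Phi(\delta_v(x,m_v))$ from its parents and from $m_v$. Its equation is
\begin{equation}\label{mech}
x_{n,v}=\begin{cases}\xi^v_{n,v},&n\le\kappa^v,\\ \varphi_{n,v}(x_n,m_v),&n>\kappa^v.\end{cases}
\end{equation}

1. Fix $O$, $m$ and $x_{S\sm O}$. By (B1) there is exactly one $y$ with $y_{S\sm O}=x_{S\sm O}$ that satisfies the $\varphi$-equations of $O$ in all rounds. For $v\in O$ put $(\bar\kappa^v,\bar\xi^v):=\Phi(\delta_v(y,m_v))$. Let $(\bar{\ref{mech}})$ denote the equations \eqref{mech} of $O$ with these constants in place of $(\kappa^v,\xi^v)$. They have exactly one solution: in round $n$, apply (B1) to the set $\{v\in O\mid n>\bar\kappa^v\}$.

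Let $x$ solve either \eqref{mech} on $O$ or $(\bar{\ref{mech}})$. In all but finitely many rounds $x$ satisfies the $\varphi$-equations of $O$, and in these rounds it equals $y$ by (B1). By (B2) we get $(\kappa^v,\xi^v)=(\bar\kappa^v,\bar\xi^v)$ for $v\in O$. So the two sets of equations have the same solutions.

2. For $O=S$ we have $y=\eta(m)$. By (B3), this vector has law $\lambda$ for each value of $R$, so it is independent of $R$. Also by (B3), a.s.\ $(\bar\kappa^v,\bar\xi^v)=\Phi(m)=(\kappa,\xi)$ for all $v$. Then the solution equals $\xi$ in the rounds up to $\kappa$, and equals $\eta(m)$, hence again $\xi$, in all later rounds. Its law is $K(\cdot\mid z)$ by Lemma~\ref{coupling}.
\end{proof}

\begin{Thm}\label{main}
For every HEDG $G$ and every distribution $\Pr_V$ we have:
\[\text{cFPwd}\;\Longrightarrow\;\text{simSEP}.\]
\end{Thm}
\begin{proof}
Take independent $E_F\sim\nu_F$. For a component $S=\{v\}$, realize $K_S$ as a function of $x_{\In(S)}$, $e_v$ and a private error.

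For a nontrivial component $S$, give $v\in S$ the input $z_v:=(x_{\Pa(v)\sm S},e_v)$. Every coordinate of $(x_{\In(S)},e_S)$ occurs in some $z_v$. By reading each coordinate from one fixed such node, we regard $K_S$ as a kernel in $z$. Apply Lemma~\ref{loop} to it.

The equations of any $O\ins V$ can be solved on $O\cap S$ one component after another, each time uniquely. So the system is simple. The private errors of $S$ are independent of the original errors $E_F$ and of the earlier components. Hence, given all of these, $X_S$ has law $K_S(\cdot\mid X_{\In(S)},E_S)$. Therefore $X_V\sim\Pr_V$.
\end{proof}

\begin{Cor}\label{equiv}
Let $\Pr_V$ have a density $p$ with respect to an admissible $\mu_V$.
\begin{enumerate}
\item If every hyperedge that meets a nontrivial component is contained in it, then simSEP, lusSEP, lsSEP, cusSEP, ausSEP, csSEP and smgdGMP are all equivalent.
\item If every hyperedge is contained in a component, e.g.\ if $G$ is a directed graph, then they are also equivalent to gdGMP, and to
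\begin{equation}\label{fact}
p(x)=\prod_{S\text{ component}}p(x_S\mid x_{\In(S)})\qquad\text{a.e.}
\end{equation}
\end{enumerate}
\end{Cor}
\begin{proof}
By Theorem~\ref{known} and Lemma~\ref{basic}, each property in point 1 follows from simSEP and implies cFP. For nontrivial $S$ the errors $e_S$ occur in no other kernel, so we can average them out of $K_S$. The result is a conditional law of $X_S$ given $X_{\In(S)}$, and we may replace it by the version $p(x_S\mid x_{\In(S)})\,\mu_S(dx_S)$. This gives cFPwd, and Theorem~\ref{main} proves point 1.

In point 2 the districts of $G^c$ are the components $S_1,S_2,\dots$. In the moralization of $G^c$ restricted to $S_1\cup\dots\cup S_j$, all outside neighbours of $S_j$ lie in $\In(S_j)$. By Theorem~\ref{moral}, gdGMP makes $X_{S_j}$ independent of the earlier components given $X_{\In(S_j)}$. This is \eqref{fact}, which is a case of cFPwd.
\end{proof}

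\begin{Eg}
Every Lebesgue density on $\R^n$, $n\ge2$, is the law of the unique solution of a system $X_i=f_i(X_{i-1},E_i)$, $i\in\mathbb Z/n\mathbb Z$, with independent errors. For $n=4$ we may, for instance, let $(X_1,X_3)$ be a correlated Gaussian pair and let $X_2$ and $X_4$ be independent of it and of each other.
\end{Eg}

\subsection{The Converse for General HEDGes}

In this subsection hyperedges may connect a component to its outside. We show that the converse then still holds approximately, but not always exactly.

\begin{Thm}\label{approx}
Let $G$ be any HEDG. Let $\Pr_V$ satisfy smgdGMP and have a density $p$ with respect to an admissible $\mu_V$. Then for every $\varepsilon>0$ there is a distribution $\Pr'_V\ll\mu_V$ with simSEP and
\[\sup_B|\Pr_V(B)-\Pr'_V(B)|\le2\varepsilon.\]
\end{Thm}
\begin{proof}
By Lemma~\ref{basic}(3) we have $X_{S_j}=g_j(X_{\In(S_j)},E_{S_j})$ for the components $S_1,\dots,S_r$. Choose a refining and generating sequence of finite partitions of each $\Xcal_v$. Let $\pi^k(x)$ denote the tuple of the parts of level $k$ that contain the coordinates of $x$. By martingale convergence there is a $k_r$ with $\|p-\E_{\mu_V}[p\mid\pi^{k_r}]\|_1\le\varepsilon$.

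We define the other levels backwards. Given $k_j$, put $Q_{S_j}:=\pi^{k_j}(X_{S_j})$. This is a finite-valued function of $(X_{\In(S_j)},E_{S_j})$. Again by martingale convergence, there are a level $k_{j-1}\ge k_j$ and a measurable map $\gamma_j$ with
\[\Pr\big(Q_{S_j}\ne\gamma_j(\pi^{k_{j-1}}(X_{\In(S_j)}),E_{S_j})\big)\le\varepsilon/r.\]
We may assume that $\gamma_j$ returns only parts of positive $\mu_v$-measure, as $Q_{S_j}$ does almost surely.

Earlier components have levels at least $k_{j-1}$, so $\pi^{k_{j-1}}(X_{\In(S_j)})$ is a function of $Q_{\In(S_j)}$. We can therefore define $Q'$ recursively, by applying $\gamma_j$ to $Q'_{\In(S_j)}$ and $E_{S_j}$. Then $\Pr(Q'\ne Q)\le\varepsilon$.

Draw each $X'_v$ independently from $\mu_v$ conditioned on the part $Q'_v$, and let $\Pr'_V$ be the law of $X'$. Since $X'_v$ determines $Q'_v$, this law satisfies cFPwd, and hence simSEP. The same resampling applied to $Q$ gives a density $\bar p$, which is the conditional expectation of $p$ on a refinement of $\pi^{k_r}$. So $\|p-\bar p\|_1\le2\varepsilon$. Thus both $\Pr_V$ and $\Pr'_V$ are within $\varepsilon$ of $\bar p\,\mu_V$ in total variation.
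\end{proof}

\begin{Eg}[smgdGMP and a density do not imply csSEP]\label{counter}
Let $G$ have the edges $1\to2$, $2\to1$, $3\to4$ and the hyperedge $F=\{2,4\}$. Let $X_1,X_2,X_3,N$ be independent and standard normal, and put $X_4=X_1+X_3N$. This law has a Lebesgue density. It satisfies cFP with $E_F=(X_1,X_2,N)$, and hence smgdGMP.

Suppose it satisfies csSEP, with some errors $E_F,E_{\{1\}},E_{\{3\}}$. Then $X_3$ is independent of $(E_F,X_1)$. So for almost every $t$ the variable $f_4(t,E_F)-X_1$ is centred normal with variance $t^2$. Letting $t\to0$ along such values shows that $X_1$ is a.s.\ a function of $E_F$. Then so is $X_2=f_2(X_1,E_F)$. Hence $E_{\{1\}}$ is independent of $(X_1,X_2)$. By Fubini's theorem, $X_1=f_1(X_2,e)$ a.s.\ for some fixed $e$. This contradicts the independence of $X_1$ and $X_2$.
\end{Eg}

\subsection{Markov Properties with Discrete Nodes}

In this subsection we show that atoms on a cycle lead to additional independences, and we determine all of them. The proof of soundness cuts the graph open at the discrete nodes and closes it again by conditioning, an idea used for fully discrete systems in \cite{PD96} and \cite{FGV25}.

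\begin{Thm}\label{sound}
Let $X_V$ solve a system on $G$, and let $X_d$ be discrete for all $d\in D$. Assume:
\begin{enumerate}
\item[(a)] for every $D$-block $C$ we have $X_C=g_C(X_{\In(C)},E_C)$ a.s., with $g_C$ measurable;
\item[(b)] for every component $S$ of $G$ that meets $D$, the vector $X_S$ is a.s.\ the only solution of the equations of $S$ at $(X_{\In(S)},E_S)$.
\end{enumerate}
Then for all $X,Y,Z\ins V$ we have:
\[X\Indep^d_{G_D}Y\mid Z\;\Longrightarrow\;X\Indep_{\Pr_V}Y\mid Z.\]
\end{Thm}

Both assumptions hold under lusSEP. For $D=\emptyset$ they say csSEP, and for $D=V$ they follow from ausSEP by Lemma~\ref{basic}(2). So the conditional independences of (I) and (II) are the two extreme cases.

\begin{proof}
We may assume that $X,Y,Z$ are disjoint. Put $A:=\Anc(X\cup Y\cup Z)$. Every $D$-block is contained in $A$ or disjoint from it. Let $A^*$ be the union of the components in $A$ that meet $D$.

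\emph{Step 1: a density with respect to an acyclic model.} Let $t=(t_d)_{d\in D\cap A}$ range over the product of the countable supports of the $X_d$. Define $x(t,e)\in\Xcal_A$ by $x_d=t_d$, and recursively by $x_C=g_C(x_{\In(C)},e_C)$ for the $D$-blocks $C\ins A$. By (a), $X_A=x(X_{D\cap A},E_A)$ a.s. Put
\[\chi(x,e):=\prod_{v\in A^*}\mathbf 1\{x_v=f_v(x_{\Pa(v)},e_v)\}.\]
We claim that almost surely, for all $t$,
\[\chi(x(t,E_A),E_A)=1\iff t=X_{D\cap A}.\]
The direction from right to left is clear. For the other one, we show $x_S=X_S$ by induction over the components $S\ins A$. If $S$ meets $D$, this follows from (b). Otherwise $S$ is a $D$-block, and it follows from (a).

Let $T_d$, $d\in D\cap A$, be independent of each other and of the errors, with positive mass functions $\rho_d$ on the supports. Let $\tilde\Pr$ be the law of $(x(T,E_A),E_A)$. Summing the claim over $t$ shows that the law of $(X_A,E_A)$ has the density
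\begin{equation}\label{tilt}
\chi(x,e)\prod_{d\in D\cap A}\rho_d(x_d)^{-1}
\end{equation}
with respect to $\tilde\Pr$. Moreover, $\tilde\Pr$ satisfies SEP for a DAG. In it, the errors and the nodes of $D\cap A$ have no parents, and the nodes of a block $C$ have as parents $\In(C)$ and the errors in $E_C$.

\emph{Step 2: separation.} By Theorem~\ref{moral} we can split $A\sm Z$ into $A_1\supseteq X$ and $A_2\supseteq Y$ as follows. For each district $\Delta$ of $G_D$ restricted to $A$, the set $\Delta\cup\Pa(\Delta)$ lies in $A_i\cup Z$ for some $i$. Assign $\Delta$ to such a side $i$. For every hyperedge $F$ that meets $A$, the set $F\cap A$ lies in one district. Assign $E_F$ to the side of that district. Let $W_i$ consist of the variables of $A_i$ and the errors of side $i$.

Every block lies in one district. So each node of the above DAG, together with its parents, involves only $Z$ and one of $W_1,W_2$. By Theorems~\ref{moral} and~\ref{known}, $W_1$ and $W_2$ are independent given $X_Z$ under $\tilde\Pr$. Likewise each factor of \eqref{tilt} involves only $Z$ and one side, so the density has the form $h_1(w_1,x_Z)\,h_2(w_2,x_Z)$. Reweighting a product measure by a product function gives a product measure. Hence $W_1$ and $W_2$ are also independent given $X_Z$ under the true law.
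\end{proof}

\begin{Eg}
In a simple system on the cycle $1\to2\to3\to4\to1$, suppose that $X_1$ is discrete and the other variables are arbitrary. Then $X_1\Indep X_3\mid(X_2,X_4)$ and $X_2\Indep X_4\mid(X_1,X_3)$. Neither (I) nor (II) gives this. In particular, Corollary~\ref{equiv} becomes false if a single $\mu_v$ on the cycle is allowed to be discrete.
\end{Eg}

\begin{Thm}\label{complete}
For every HEDG $G$ and every $D\ins V$ there is a simple system on $G$ in which $X_d$ takes finitely many values for $d\in D$, the variable $X_v$ is atomless for $v\notin D$, and for all $X,Y,Z\ins V$:
\[X\Indep^d_{G_D}Y\mid Z\iff X\Indep_{\Pr_V}Y\mid Z.\]
\end{Thm}
\begin{proof}
We combine the familiar parity construction along open paths (cf.\ \cite{GP90}, \cite{Mee95}) with Lemma~\ref{broadcast}. For each triple $(a,a',Z)$ such that $G_D$ has a $Z$-open path from $a$ to $a'$, fix one such path. Replace each of its bidirected edges by $\leftarrow*\to$, with a new latent position $*$.

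Attach a bit to every position of every path. It is a fresh fair coin if no edge of the path points to the position. Otherwise it is the sum modulo $2$ of the bits that point to it. The variable $X_v$ contains the bits of all positions occupied by $v$. For $v\notin D$ it contains one more coordinate $y_v$. This is given by the equations of Lemma~\ref{broadcast} for the $D$-block of $v$, or is a private uniform error if that block is $\{v\}$.

A coin at a node is a private error. A coin at $v\leftarrow*\to v'$ is made part of $E_F$ if $\{v,v'\}\ins F$ for some $F\in\tilde H$. Otherwise $v$ and $v'$ lie in the same $D$-block. Then the coin is a private error of $v$ and part of its input $z_v$, and $v'$ uses the value returned by its decoder.

The system is simple. Indeed, for any $O$ the $y$-coordinates are uniquely determined by (B1), and the bits then follow recursively. By (B3), all coins are a.s.\ decoded correctly, and the $y$-coordinates are independent of the coins.

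Consider the path of $(a,a',Z)$. Its colliders cut it into pieces, and each piece carries copies of one coin. Call these coins $\beta_0,\dots,\beta_k$. Then $X_a$ contains $\beta_0$ and $X_{a'}$ contains $\beta_k$. From this path, $X_Z$ contains exactly the sums $\beta_{j-1}+\beta_j$, and the rest of $X_Z$ is independent of these coins. Given $X_Z$, the coin $\beta_0$ is therefore fair and determines $\beta_k$. So $X_a$ and $X_{a'}$ are dependent given $X_Z$. This proves the direction from right to left. The other one is Theorem~\ref{sound}.
\end{proof}

\subsection{Completeness for Analytic Equations}\label{sec-analytic}

In this subsection we answer question (c). The equations of Theorem~\ref{main} are merely measurable, and their errors need not be reconstructible. Spirtes' conjecture concerns a narrower class, the \emph{pseudo-indeterministic} models of \cite[\S4]{Spi95}. There, the errors are independent, errors and variables have densities, each variable is a function of the errors of its ancestors, each error is a function of its variable and the parents, and the Jacobian exists. The conjecture says that a conditional independence valid in all such models on $G$ must come from a d-separation in the collapsed graph, i.e.\ from a $\sigma$-separation.

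Let $G$ be a directed graph without self-loops. With independent standard normal errors $E_v$, consider the equations
\begin{equation}\label{sine}
E_v=h_v(x):=x_v-\sum_{w\in\Pa(v)}b_{vw}x_w-\sum_{w\in\Pa(v)}\sum_{u\in\Fa(v)}c_{vwu}\sin x_w\sin x_u.
\end{equation}
The parameter $\vartheta=(b,c)$ ranges over the open convex set $\Theta$ given by
\[\sum_w|b_{vw}|+2\sum_{w,u}|c_{vwu}|<1\qquad\text{for all }v.\]
Then $x\mapsto x-h(x)$ is a contraction in the maximum norm, so every subsystem has exactly one solution. Solving \eqref{sine} for $x_v$ gives a structural function $f_v$, which is real-analytic by the implicit function theorem. The resulting system is simple and pseudo-indeterministic. Its solution has the strictly positive density
\[p_\vartheta(x)=\det h'(x)\prod_v\phi(h_v(x)),\]
where $\phi$ is the standard normal density.

\begin{Thm}\label{analytic}
For Lebesgue-almost every $\vartheta\in\Theta$ and all $X,Y,Z\ins V$ we have:
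\[X\Indep^\sigma_GY\mid Z\iff X\Indep_{p_\vartheta}Y\mid Z.\]
In particular, Spirtes' conjecture holds.
\end{Thm}
\begin{proof}
The direction from left to right holds for all $\vartheta$ by (I). For the other one it suffices to treat each of the finitely many triples $(a,a',Z)$ in which the nodes $a,a'\notin Z$ are not $\sigma$-separated given $Z$. The case $a=a'$ follows from positivity of the density, so let $a\ne a'$.

\emph{Step 1: one parameter value suffices.} This is the usual genericity argument (cf.\ \cite{Mee95}). The function $p_\vartheta(x)$ is entire in $\vartheta$. In a small complex neighbourhood of any point of $\Theta$ it is bounded by $Ce^{-|x|^2/C}$ for some $C$. So the marginal density $q_\vartheta(s,t,z)$ of $(X_a,X_{a'},X_Z)$ is analytic in $\vartheta$ and continuous in $(s,t,z)$. Conditional independence therefore forces
\[q_\vartheta(s,t,0)\,q_\vartheta(s',t',0)-q_\vartheta(s,t',0)\,q_\vartheta(s',t,0)=0\qquad\text{for all }s,s',t,t'.\]
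A nonzero analytic function on $\Theta$ vanishes only on a null set. So it is enough to find one $\vartheta$ for which $X_a$ and $X_{a'}$ are dependent under the conditional density at $X_Z=0$.

Ancestral sets carry their own subsystems, so we may assume $V=\Anc(\{a,a'\}\cup Z)$. Take the objects of Lemma~\ref{chain}.

\emph{Step 2: the linear part.} Let $c=0$, $B=(b_{vw})$ and $\Gamma=(I-B)^{-1}$. Let $Q$ be the conditional law of $X_{V\sm Z}$ at $X_Z=0$. It is a centred Gaussian, and its density factorizes over the cells. So the cells are independent under $Q$. We choose $b$, with $(b,0)\in\Theta$, such that:
\begin{enumerate}
\item[(i)] $\Gamma_{wv}\neq0$ whenever $v$ and $w$ lie in the same component;
\item[(ii)] $\mathrm{Cov}_Q(x_{u'_j},x_{u_{j+1}})\ne0$ for $0\le j\le r$.
\end{enumerate}
This is possible, because each of these quantities is a rational function of $b$ that does not vanish identically. For (i), take all $b_{vw}$ small and positive. For (ii), the claim is clear if the two nodes coincide. Otherwise we use Lemma~\ref{chain}(2) and \cite[Thm.~3]{Spi95}: in linear systems with independent errors on a possibly cyclic graph, a partial correlation vanishes for all parameter values only if the nodes are d-separated. Rescaling the variables reduces general error variances to $1$.

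\emph{Step 3: the nonlinear part.} Put $c_{v_jw_ju_j}=c_{v'_jw'_ju'_j}=\tau$ for $1\le j\le r$, with a small $\tau>0$, and let all other $c$ be zero. Write $\xi_j=\sin x_{u_j}$ and $\xi'_j=\sin x_{u'_j}$.

Every nonlinear term contains a factor $\sin x_w$ with $w\in Z$. So at $x_Z=0$ the functions $h_v$ are those of the linear model. The matrix $h'$ there differs from $I-B$ only by $-\tau\xi_j$ at the entry $(v_j,w_j)$ and by $-\tau\xi'_j$ at the entry $(v'_j,w'_j)$. It is block triangular with respect to the components. By the matrix determinant lemma, the determinant of the block $S_j$ is multiplied by
\[
\det\begin{pmatrix}1-\tau\xi_j\Gamma_{w_jv_j}&-\tau\xi'_j\Gamma_{w_jv'_j}\\-\tau\xi_j\Gamma_{w'_jv_j}&1-\tau\xi'_j\Gamma_{w'_jv'_j}\end{pmatrix}
=(1,\xi_j)\,T_j\,(1,\xi'_j)^{\top}.
\]
Here $T_j$ is the constant $2\times2$ matrix of coefficients. Expanding gives
\[\det T_j=-\tau^2\,\Gamma_{w_jv'_j}\Gamma_{w'_jv_j},\]
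which is nonzero by (i).

The conditional law at $X_Z=0$ is thus $Q$ reweighted by the product of these $r$ factors. Since the cells are independent under $Q$, the matrix
\[\E\big[(1,\sin X_a)^\top(1,\sin X_{a'})\mid X_Z=0\big]\]
is a positive multiple of $M_0T_1M_1\cdots T_rM_r$, where
\[M_j=\E_Q\big[(1,\xi'_j)^\top(1,\xi_{j+1})\big]=\mathrm{diag}\big(1,\E_Q[\xi'_j\xi_{j+1}]\big).\]
For centred jointly Gaussian variables $U,U'$ we have
\[\E[\sin U\sin U']=e^{-(\mathrm{Var}\,U+\mathrm{Var}\,U')/2}\sinh\mathrm{Cov}(U,U').\]
So every $M_j$ is invertible by (ii), and the product has rank $2$. Under independence it would have rank $1$.
\end{proof}

\begin{Rem}
For a HEDG, delete the self-loops and replace each $F\in\tilde H$ by a parentless node that points to the members of $F$. This preserves $\sigma$-separation among the nodes of $V$ \cite[Cor.~2.8.7]{FM17}. So Theorem~\ref{analytic} gives analytic faithful models for all HEDGes.
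\end{Rem}

\section{Graphical Models}

\subsection{Probabilistic Models}

In this subsection we restate the results for model classes. For a property MP, let $\Mcal_{\mathrm{MP}}(G)$ be the set of distributions on $\R^V$ that have a Lebesgue density and satisfy MP.

\begin{Cor}\label{models}
\begin{enumerate}
\item For every directed graph, $\Mcal_{\mathrm{simSEP}}(G)=\Mcal_{\mathrm{gdGMP}}(G)$.
\item Two directed graphs on $V$ have the same class $\Mcal_{\mathrm{simSEP}}$ if and only if they have the same $\sigma$-separations.
\item For every HEDG, $\Mcal_{\mathrm{simSEP}}(G)$ is dense in $\Mcal_{\mathrm{smgdGMP}}(G)$ in total variation. Hence a test on $n$ i.i.d.\ observations with level $\alpha$ on the first class has power at most $\alpha$ on the second.
\end{enumerate}
\end{Cor}
\begin{proof}
Point 1 is Corollary~\ref{equiv}. Point 2 follows from point 1 and Theorem~\ref{analytic}. Point 3 is Theorem~\ref{approx}, together with the fact that rejection probabilities are continuous in total variation.
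\end{proof}

\subsection{Causal Models}

In this subsection we note that our systems belong to the standard causal model classes. A simple system is a simple structural causal model in the sense of \cite{BFPM21}. Its solution on a loop solves every sub-loop, so by uniqueness the solution functions are compatible. They therefore form a modular structural causal model in the sense of \cite[\S4.2]{FM17}.

Thus Corollary~\ref{models} also describes the observational densities of these classes. For directed graphs, and without restrictions on the functions, an observational density carries no information about the graph beyond its conditional independences.

\section{Discussion}

We showed that for densities on directed graphs the $\sigma$-separation Markov property characterizes uniquely solvable structural equations, just as d-separation does for DAGs. With arbitrary latent confounders, the strong marginal version characterizes them up to closure in total variation. We also found the exact independence criterion for every pattern of discrete nodes, and proved completeness for analytic equations.

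Theorem~\ref{main} uses discontinuous functions and concerns the observational distribution only. The following topics remain open:
\begin{enumerate}
\item Characterizing the densities generated by continuous or smooth equations on a given graph.
\item Describing the exact model when hyperedges leave a nontrivial component (see Example~\ref{counter}).
\item Finding the constraints beyond conditional independence when cycles contain discrete nodes.
\item Using separation in $G_D$ for causal discovery from mixed data.
\end{enumerate}

\end{document}
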